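\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\RH}{\mathbf{RH}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Gradient estimates for quasilinear elliptic equations and systems with measure data in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
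We prove the estimate $\|\nabla u\|_{L^q(\Omega)}\le C\|[\M_1(\mu)]^{1/(p-1)}\|_{L^q(\Omega)}$, and its weighted versions, for equations and systems of $p$-Laplace type
$$-\dv(A(x,\nabla u))=\mu,\qquad u|_{\partial\Omega}=0.$$
For $1<p<\infty$ and $0<q\le p$, it holds in every bounded open set, with measurable coefficients and a constant independent of $\Omega$. This range is optimal for $p<n$. For $q>p$ we give a criterion which, for equations, is also necessary. It yields all exponents and all $\bA_\infty$ weights for the $p$-Laplace system in Reifenberg flat domains, for every $p>1$.
\end{abstract}

\section{Introduction and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded open set and let $\mu$ be a finite $\R^N$-valued measure in $\Omega$, $N\ge1$. We study the problem
\begin{equation}\label{eq}
-\dv(A(x,\nabla u))=\mu\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
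\end{equation}
Here $A:\R^n\times\R^{N\times n}\to\R^{N\times n}$ is a Carath\'eodory function such that, for some $1<p<\infty$ and $\Lambda\ge1$,
\begin{gather}
|A(x,\xi)|\le\Lambda|\xi|^{p-1},\qquad \langle A(x,\xi),\xi\rangle\ge\Lambda^{-1}|\xi|^p,\label{c1}\\
\langle A(x,\xi),(e\otimes e)\xi\rangle\ge0\quad\text{for all }e\in\R^N.\label{c2}
\end{gather}
Condition \eqref{c2} is automatic for $N=1$. It holds for every $N$ when $A=a(x)|\xi|^{p-2}\xi$ with $a\ge0$. For exponents above $p$ we shall also use the monotonicity condition
\begin{equation}\label{c3}
\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2 .
\end{equation}
Our subject is the weighted Lorentz estimate
\begin{equation}\label{main}
\|\nabla u\|_{L^{q,s}_w(\Omega)}\le C\big\|[\M_1(\mu)]^{\frac1{p-1}}\big\|_{L^{q,s}_w(\Omega)},\qquad
\M_1(\mu)(x)=\sup_{r>0}\frac{|\mu|(B_r(x))}{r^{n-1}} .
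\end{equation}

Local estimates of this type are due to Mingione \cite{Mi}. For $N=1$, Reifenberg flat domains and small BMO coefficients, \eqref{main} is known for all $q$, $s$ and $w\in\bA_\infty$. This was proved by Phuc \cite{Ph2} for $p>2-\frac1n$, and by Nguyen \cite{Ng} for $\frac{3n-2}{2n-1}<p\le2-\frac1n$ (see also \cite{NP1}). For smaller $p$, the theorem of \cite{Ng} requires the datum to have some integrability above $L^1$. Nguyen and Phuc \cite{NP2,NP3} later removed this requirement.

For measurable coefficients, the unweighted estimate with $q<p+\varepsilon$ was obtained by Phuc \cite{Ph0}, and in singular ranges by Tran \cite{Tr} and by Le and Le \cite{LL}. These works assume that $\R^n\setminus\Omega$ is uniformly $p$-thick. For systems, the pointwise theory of Kuusi and Mingione \cite{KuM} is local and does not reach $p\le2-\frac1n$. The singular estimates of \cite{DTT} concern $L^\beta$ data with $\beta>1$.

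We show that up to the exponent $q=p$, neither flatness, thickness, regularity of the coefficients nor monotonicity is needed. We also identify the condition that is needed above $p$.

A weight $w>0$ on $\R^n$ belongs to $\RH_t$, $1<t\le\infty$, if
$$\Big(\fint_Bw^t\Big)^{1/t}\le[w]_{\RH_t}\fint_Bw\quad\text{for all balls }B,$$
with the essential supremum on the left when $t=\infty$. We use the following standard facts in their quantitative form \cite{CN,Gr}. The class $\bA_\infty$ is the union of the $\RH_t$, and also the union of the Muckenhoupt classes $\bA_t$. For $t<\infty$, $w\in\RH_t$ implies $w^t\in\bA_\infty$ and $w\in\RH_{t+\varepsilon}$ for some $\varepsilon>0$. We write $t'=t/(t-1)$, with $1'=\infty$, and $w(E)=\int_Ew$. The Lorentz quasinorm is
$$\|g\|_{L^{q,s}_w(E)}=\big\|\lambda\,w(E\cap\{|g|>\lambda\})^{1/q}\big\|_{L^s((0,\infty),d\lambda/\lambda)} .$$
Throughout, $\M$ is the Hardy--Littlewood maximal operator and
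$$f:=[\M_1(\mu)]^{\frac1{p-1}} .$$
Solutions are understood as in Definition \ref{sol} below, which includes all renormalized solutions.

\begin{theorem}\label{A}
Let $\Omega$ be any bounded open set and assume \eqref{c1}--\eqref{c2}. Let $0<q\le p$ and $w\in\RH_{(p/q)'}$. Then every solution of \eqref{eq} satisfies
\begin{equation}\label{mod}
\int_\Omega\min\{|\nabla u|,\lambda\}^q\,w\,dx\le C\int_\Omega\min\{f,\lambda\}^q\,w\,dx\qquad\text{for all }0<\lambda\le\infty .
\end{equation}
Moreover, \eqref{main} holds if $q<p$ and $0<s\le\infty$, or if $q=s=p$. The constants depend only on $n,N,p,\Lambda,q,s$ and $[w]_{\RH_{(p/q)'}}$.
\end{theorem}

Neither the exponents nor the reverse H\"older class can be improved.

\begin{theorem}\label{B}
Let $1<p<n$, $N=1$ and $A=|\xi|^{p-2}\xi$. Estimate \eqref{main} cannot hold with a uniform constant over all smooth bounded open sets in either of the following cases:
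\begin{itemize}
\item[(a)] $w\equiv1$, and either $q>p$, or $q=p$ and $s\ne p$;
\item[(b)] $q\le p$, $1<t<(p/q)'$, and $w$ ranges over a suitable family with bounded $\RH_t$ constants.
\end{itemize}
There are also a bounded open set and a bounded datum for which $\nabla u\notin L^q(\Omega)$ for every $q>p$.
\end{theorem}

To go above $p$, fix $R_0,C_0>0$. Functions in $W^{1,p}_0(\Omega)$ and measures in $\Omega$ are always extended by zero. We say that (T) holds if
$$\int_{B_r(x)}|\psi|^p\le C_0r^p\int_{B_r(x)}|\nabla\psi|^p\qquad\text{for all }x\notin\Omega,\ r\le R_0,\ \psi\in W^{1,p}_0(\Omega).$$
By Maz'ya's inequality, this is the case when $\R^n\setminus\Omega$ is uniformly $p$-thick.

For a ball $B$, let $\mathcal H(B)$ be the set of $z\in W^{1,p}(B;\R^N)$ such that $\dv A(x,\nabla z)=0$ in $B\cap\Omega$ and $\eta z\in W^{1,p}_0(\Omega)$ for all $\eta\in C_c^\infty(B)$. For $p_1>p$, we say that (R$_{p_1}$) holds if
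$$\Big(\fint_{\frac12B}|\nabla z|^{p_1}\Big)^{1/p_1}\le C_0\Big(\fint_B|\nabla z|^p\Big)^{1/p}$$
for all balls $B$ of radius at most $R_0$ and all $z\in\mathcal H(B)$.

\begin{theorem}\label{C}
Assume \eqref{c1}--\eqref{c3} and {\rm(T)}, and let $p<p_1<\infty$.
\begin{itemize}
\item[(i)] If {\rm(R$_{p_1}$)} holds, then \eqref{main} holds for every solution whenever $0<q\le p_1$, $0<s\le\infty$ and $w\in\RH_{(p_1/q)'}$. The constant depends only on $n,N,p,\Lambda,p_1,q,s,C_0$, $[w]_{\RH_{(p_1/q)'}}$ and $\operatorname{diam}(\Omega)/R_0$.
\item[(ii)] Let $N=1$ and $p\le n$. Suppose that \eqref{main} holds with $q=s=p_1$ for all energy solutions and all $w\in\RH_\infty$, with a constant depending on $w$ only through $[w]_{\RH_\infty}$. Then {\rm(R$_{p_1}$)} holds for some $C_0$.
\end{itemize}
\end{theorem}

This is a measure data counterpart of Shen's criterion for linear equations \cite{Sh1}. For $p_1>n$, assumption (T) can be dropped once removable boundary points are excluded (Proposition \ref{auto}). We obtain no criterion for $p<p_1\le n$ when (T) fails, and we prove necessity only for $N=1$.

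The set $\Omega$ is $(\delta,R_0)$-Reifenberg flat if, for every $x\in\partial\Omega$ and $r\le R_0$, suitable coordinates centred at $x$ give
$$B_r\cap\{x_n>\delta r\}\subset B_r\cap\Omega\subset\{x_n>-\delta r\}.$$
Put $\overline A_B(\xi)=\fint_BA(x,\xi)dx$ and $\Theta_B(x)=\sup_{\xi\ne0}|\xi|^{1-p}|A(x,\xi)-\overline A_B(\xi)|$. Let $[A]_{R_0}$ be the supremum of $\fint_B\Theta_B$ over balls of radius at most $R_0$.

\begin{corollary}\label{D}
Let $1<p<\infty$ and assume one of the following:
\begin{itemize}
\item[(a)] $N=1$, \eqref{c1} holds, and $A(x,\cdot)$ is $C^1$ off the origin with $|D_\xi A|\le\Lambda|\xi|^{p-2}$ and $\langle D_\xi A\,\eta,\eta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2$;
\item[(b)] $N\ge1$ and $A=a(x)|\xi|^{p-2}\xi$ with $\Lambda^{-1}\le a\le\Lambda$.
\end{itemize}
Given $0<q<\infty$ and $w\in\bA_\infty$, there is $\delta=\delta(n,N,p,\Lambda,q,[w]_{\bA_\infty})>0$ with the following property. If $\Omega$ is $(\delta,R_0)$-Reifenberg flat and $[A]_{R_0}\le\delta$, then \eqref{main} holds for every solution and every $0<s\le\infty$.
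\end{corollary}

Case (a) recovers the theorems of \cite{Ph2,Ng,NP3}. Case (b) extends them to vector-valued measures, including the singular range $1<p\le2-\frac1n$.

\begin{definition}\label{sol}
An \emph{energy solution} of \eqref{eq} is a distributional solution in $W^{1,p}_0(\Omega;\R^N)$. An a.e.\ finite map $u$ is a \emph{solution} if there are energy solutions $u_j$, with finite measures $\mu_j$ as data, such that:
\begin{itemize}
\item $u_j\to u$ a.e., and $\nabla u_j$ converges a.e.\ to a limit denoted by $\nabla u$;
\item $\mu_j\to\mu$ as distributions, and $\limsup_j|\mu_j|(E)\le|\mu|(E)$ for every compact $E\subset\R^n$.
\end{itemize}
\end{definition}

These are solutions obtained as limits of approximations; compare \cite{DHM,KuM}. If $N=1$ and $u$ is a renormalized solution \cite{DMOP}, take for $u_j$ its truncation at height $j$. The datum of $u_j$ is $\one_{\{|u|<j\}}\mu_0+\lambda_j^+-\lambda_j^-$, where $\mu=\mu_0+\mu_s$ is the capacitary decomposition and $0\le\lambda_j^\pm\to\mu_s^\pm$ narrowly. Hence $u$ is a solution in the above sense.

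\section{Interior and boundary estimates}

In this section $u$ is an energy solution. We begin with two remarks. First, by \eqref{c1}--\eqref{c2} and the spectral theorem,
\begin{equation}\label{pos}
\langle A(x,\xi),P\xi\rangle\ge\Lambda^{-1}t|\xi|^p\quad\text{if $P$ is symmetric with eigenvalues $\ge t\ge0$.}
\end{equation}
Second, if $\varphi\in W^{1,p}_0(\Omega;\R^N)$ and $|\varphi|\le\zeta$ for a bounded Lipschitz function $\zeta$, then
\begin{equation}\label{test}
\Big|\int\langle A(x,\nabla u),\nabla\varphi\rangle\Big|\le\int\zeta\,d|\mu| .
\end{equation}
To see this, approximate $\varphi$ by maps in $C_c^\infty(\Omega)$, project their values onto the ball of radius $\zeta(x)+\varepsilon$, and pass to the weak limit.

Fix $L\ge p'$, to be chosen later according to the weight, and set
$$\sigma=\frac1{2L},\qquad\tau=\frac{\sigma}{2np},\qquad\beta=\frac{p-1-\tau}{p},\qquad\gamma=(p-1)(1+\tau).$$
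Then $\sigma\le\beta<1$, $1+\tau\le p(1-\sigma)$ and $\gamma\ge2\sigma$. Constants may depend on $n,N,p,\Lambda,L$. The letter $b$ denotes a positive exponent that may change from line to line.

Call $c\in\R^N$ \emph{admissible} for a ball $B$ if $c=0$ or $B\subset\Omega$. Define
\begin{gather*}
[u]_{x,r}=\Big(\fint_{B_r(x)}|u|^\sigma\Big)^{1/\sigma},\qquad
\bS(x,r)=\frac1r\inf\big\{[u-c]_{x,r}:c\text{ admissible for }B_r(x)\big\},\\
\bT(x,r)=\Big[\frac{|\mu|(B_r(x))}{r^{n-1}}\Big]^{\frac1{p-1}},\qquad
\theta(x,r)=\frac{|\Omega\cap B_r(x)|}{|B_r|}.
\end{gather*}
Note that
\begin{equation}\label{dbl}
\bS(y,\varrho)\le(r/\varrho)^{1+n/\sigma}\,\bS(x,r)\qquad\text{if }B_\varrho(y)\subset B_r(x).
\end{equation}

The next lemma is the basic local estimate. Above a multiple of the mean of $|u-c|$, the energy is controlled by the measure alone. The proof uses test functions in the style of \cite{KiM}, an absorption argument as in \cite[Section 2]{NP3}, and De Giorgi's iteration.

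\begin{lemma}\label{tail}
There is a constant $K$ with the following property. Let $B=B_r(x)$ be any ball, let $c$ be admissible for $2B$, and put $v=|u-c|$. If $k>0$ and $k\ge K[u-c]_{x,2r}$, then
\begin{gather}
\int_{B\cap\{v>k\}}\Big[\Big(\frac vk\Big)^{-1-\tau}|\nabla u|^p+\Big(\frac kr\Big)^p\Big(\frac vk\Big)^\gamma\Big]\le Ck\,|\mu|(2B),\label{t1}\\
\int_B\Big(1+\frac vk\Big)^{-1-\tau}|\nabla u|^p\le Ck\,|\mu|(2B)+Cr^{n-p}k^p.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
By scaling we may take $B=B_1$ and $k=4$. Let $m=|\mu|(B_2)$ and $Z=\int_{B_2}v^\sigma\le|B_2|(4/K)^\sigma$. We take $K$ so large that $Z\le1$. Put $\chi=\frac n{n-1}$, $\gamma_1=p\beta\chi$ and
$$I(l,\varrho)=\int_{B_\varrho\cap\{v>l\}}v^\gamma,\qquad Y(l,\varrho)=\int_{B_\varrho\cap\{v>l\}}v^{\gamma_1}.$$
Both are finite by Sobolev's embedding. Write $\gamma=\vartheta\gamma_1+(1-\vartheta)\sigma$. Since $\gamma\chi-\gamma_1=p\tau\chi<\sigma(\chi-1)$, we have $0<\vartheta\chi<1$.

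\emph{Step 1.} Let $1\le l<l'\le4$ and $1\le\varrho'<\varrho\le2$. Let $\eta$ be a standard cut-off between $B_{\varrho'}$ and $B_\varrho$. Put $\phi(t)=(1-(l/t)^\tau)_+$ and $\Phi(y)=\phi(|y|)y/|y|$. For $t=|y|>l$, the matrix $D\Phi(y)$ is symmetric. Its eigenvalues $\phi'(t)$ and $\phi(t)/t$ are both at least $\tau\phi(t)t^{-1-\tau}$.

Test with $\eta^p\Phi(u-c)$, which is allowed because $c$ is admissible. By \eqref{pos}, \eqref{test} and Young's inequality,
$$\int\eta^p\phi(v)v^{-1-\tau}|\nabla u|^p\le Cm+C\int\phi(v)v^\gamma|\nabla\eta|^p .$$
Therefore
\begin{equation}\label{cac}
\int_{\{v>l'\}}\eta^pv^{-1-\tau}|\nabla u|^p\le\frac{C\,(m+I(l,\varrho))}{(l'-l)(\varrho-\varrho')^p}.
\end{equation}
Let $l''=(l+l')/2$. Apply Sobolev's inequality with exponent $p\chi$ to $\eta\,(v^\beta-(l'')^\beta)_+$, and use \eqref{cac} at the level $l''$. We have $|\nabla v^\beta|^p\le v^{-1-\tau}|\nabla u|^p$ and $p\beta\le\gamma$. Also $v^\beta\le C(l'-l)^{-1}(v^\beta-(l'')^\beta)$ on $\{v>l'\}$. Hence
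\begin{equation}\label{step}
Y(l',\varrho')\le C\Big[\frac{m+I(l,\varrho)}{(l'-l)^{p+1}(\varrho-\varrho')^p}\Big]^\chi .
\end{equation}

\emph{Step 2.} By H\"older's inequality, $I(1,\varrho)\le Y(1,\varrho)^\vartheta Z^{1-\vartheta}$. Moreover $Y(1,\varrho')\le Y(2,\varrho')+CZ$. Since $\vartheta\chi<1$ and $Z\le1$, \eqref{step} and Young's inequality give
$$Y(1,\varrho')\le\tfrac12Y(1,\varrho)+C(\varrho-\varrho')^{-b}(m^\chi+Z).$$
The iteration lemma \cite[Lemma 6.1]{Gi} yields $Y(1,\frac74)\le C(m^\chi+Z)$. Consequently
\begin{equation}\label{start}
I(1,\tfrac74)\le C(1+m^{\vartheta\chi})Z^{1-\vartheta}.
\end{equation}

\emph{Step 3.} We claim that $I(2,\frac32)\le m$. The numbers $I_j=I(2-2^{-j},\frac32+2^{-j-2})$, $j\ge0$, all dominate $I(2,\frac32)$. So we may assume that $I_j>m$ for every $j$. Then \eqref{start} and $\vartheta\chi<1$ force $m\le C$, and hence $I_0\le CZ^{1-\vartheta}$. Since $\gamma\le\gamma_1$, \eqref{step} gives $I_{j+1}\le C2^{bj}I_j^\chi$. If $K$ is large, then $I_0$ is small and $I_j\to0$ by \cite[Lemma 7.1]{Gi}. This proves the claim.

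The claim and \eqref{cac}, with $l=2$, $l'=4$, $\varrho'=1$ and $\varrho=\frac32$, give \eqref{t1}. For \eqref{t2}, repeat the test in Step 1 with $\phi(t)=1-(1+t)^{-\tau}$. The eigenvalues of $D\Phi$ are now at least $\tau(1+t)^{-1-\tau}$. The left side of \eqref{t2} is therefore at most $Cm+C\int_{B_{3/2}}(1+v)^\gamma\le C(m+1)$.
\end{proof}

\begin{corollary}\label{loc}
For every $x\in\R^n$ and $r>0$,
\begin{gather}
\Big(\fint_{B_r(x)}|\nabla u|^{p-1}\Big)^{\frac1{p-1}}\le C\big(\bS(x,2r)+\bT(x,2r)\big),\label{grad}\\
[u]_{x,r}\le C\theta(x,r)^L\big([u]_{x,2r}+r\bT(x,2r)\big).\label{thin}
\end{gather}
\end{corollary}

\begin{proof}
Take any $k>K[u-c]_{x,2r}+r\bT(x,2r)$ in Lemma \ref{tail}. Then
$$\fint_B(1+v/k)^\gamma\le C,\qquad\fint_B(1+v/k)^{-1-\tau}|\nabla u|^p\le C(k/r)^p .$$
H\"older's inequality gives \eqref{grad}. For \eqref{thin}, take $c=0$. Since $u=0$ off $\Omega$, we get $[u]_{x,r}\le C\theta(x,r)^{1/\sigma-1/\gamma}k$, and $1/\sigma-1/\gamma\ge L$.
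\end{proof}

The last lemma of this section is needed only above the exponent $p$. It replaces the comparison estimates of \cite{Ng,NP3}, and it applies to systems because we compare with a truncation of $u$. From now on $\Psi(t)=\min\{1,(2-t)_+\}$.

\begin{lemma}\label{comp}
Assume \eqref{c3}, {\rm(T)} and {\rm(R$_{p_2}$)} for some $p_2>p$. Let $16R\le R_0$, $\lambda>0$ and $0<\delta_1\le1$. Suppose that $\bS(x,16R)\le\lambda$ and $\bT(x,16R)\le\delta_1\lambda$. Then, for all $\Lambda_0\ge C$,
$$\Big|\Big\{y\in B_R(x):\sup_{r\le R}\bS(y,r)>\Lambda_0\lambda\Big\}\Big|\le C\big(\Lambda_0^{-p_2}+\delta_1^b\big)R^n .$$
Here $C$ and $b$ may also depend on $p_2$ and $C_0$.
\end{lemma}

\begin{proof}
Normalize $x=0$ and $R=\lambda=1$, so that $m=|\mu|(B_{16})\le C\delta_1^{p-1}$. Choose $c$ admissible for $B_{16}$ with $[u-c]_{0,16}\le17$. Put $v=|u-c|$ and $k=17K$. Let $\Pi$ be the nearest point projection of $\R^N$ onto $\{|y|\le3k\}$, and let $U=\Pi(u-c)$. Since $|\nabla U|\le\min\{1,3k/v\}|\nabla u|$, Lemma \ref{tail} gives
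\begin{equation}\label{U}
\int_{B_8}|\nabla U|^p\le C,\qquad\int_{B_8\cap\{v>k\}}(1+|\nabla U|^p)\le Cm .
\end{equation}

Let $z\in U+W^{1,p}_0(\Omega\cap B_8)$ solve $\dv A(x,\nabla z)=0$ in $\Omega\cap B_8$. Then $z\in\mathcal H(B_8)$ and $\int_{B_8}|\nabla z|^p\le C$. Thus $\int_{B_4}|\nabla z|^{p_2}\le C$. Testing with $z-\Pi(z)$ and using \eqref{pos} shows that $|z|\le3k$.

Now test the equations for $u$ and $z$ with $\Psi(v/k)(U-z)$, which is bounded by $6k$. As $\nabla U=\nabla u$ on $\{v<2k\}$, \eqref{c3} and \eqref{U} give
\begin{align*}
&\int_{B_8\cap\{v\le k\}}(|\nabla U|+|\nabla z|)^{p-2}|\nabla(U-z)|^2\\
&\qquad\le Cm+C\int_{B_8\cap\{k<v<2k\}}(|\nabla U|+|\nabla z|)^{p-1}|\nabla U|\le Cm^{1/p}.
\end{align*}
It follows, by H\"older's inequality when $p<2$, that $\int_{B_8\cap\{v\le k\}}|\nabla(U-z)|^p\le Cm^b$. On $B_4\cap\{v>k\}$ we use \eqref{U} and the $L^{p_2}$ bound for $\nabla z$. Altogether,
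\begin{equation}\label{close}
\int_{B_4}|\nabla(U-z)|^p\le Cm^b .
\end{equation}

Let $\zeta=(v^\beta-k^\beta)_+$. Then $|u-c-U|\le C\zeta^{1/\beta}$, and $\int_{B_8}|\nabla\zeta|^p\le Cm$ by \eqref{t1}. Let $y\in B_1$ and $r\le1$. We apply Poincar\'e's inequality to $z$ and $U-z$ if $B_r(y)\subset\Omega$. Otherwise $c=0$, and we apply (T) on $B_{2r}(y')$ with $y'\in B_r(y)\setminus\Omega$. In both cases, since $\sigma\le\beta$,
\begin{align*}
\bS(y,r)\le{}&C\,\M(\one_{B_4}|\nabla z|^p)(y)^{1/p}+C\,\M(\one_{B_4}|\nabla(U-z)|^p)(y)^{1/p}\\
&+\frac Cr\Big(\fint_{B_r(y)}\zeta\Big)^{1/\beta}.
\end{align*}
At a.e.\ $y$ with $v(y)\le k$ we have $\zeta(y)=0$, and so $\fint_{B_r(y)}\zeta\le Cr\,\M(\one_{B_4}|\nabla\zeta|)(y)$. As $\beta<1$, the last term above is at most $C$ outside a set of measure $Cm$, independent of $r$. By \eqref{close}, the second term is at most $C$ outside a set of measure $Cm^b$. The first exceeds $\Lambda_0/2$ on a set of measure at most $C\Lambda_0^{-p_2}$.
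\end{proof}

\section{Global estimates on arbitrary domains}

For a dyadic cube $Q$ of side $\ell(Q)$, let $5Q$ be the closed concentric cube of side $5\ell(Q)$, and put
$$\theta_Q=\frac{|\Omega\cap5Q|}{|5Q|},\qquad T_Q=\Big[\frac{|\mu|(5Q)}{\ell(Q)^{n-1}}\Big]^{\frac1{p-1}} .$$
By bounded overlap, the dyadic cubes $Q'\subset Q$ of side $2^{-j}\ell(Q)$ satisfy
\begin{equation}\label{pack}
\sum_{Q'}T_{Q'}^{p-1}|Q'|=2^{-j}\ell(Q)\sum_{Q'}|\mu|(5Q')\le C2^{-j}T_Q^{p-1}|Q| .
\end{equation}
Let $\mathcal D(F)$ be the family of dyadic cubes with $\dist(Q,F)\le10\ell(Q)$. Theorem \ref{A} rests on the following localized energy inequality.

\begin{theorem}\label{tent}
Assume \eqref{c1}--\eqref{c2} and let $L\ge p'$. For every solution $u$ and every measurable set $F\subset\Omega$,
$$\int_F|\nabla u|^p\le C(n,N,p,\Lambda,L)\sum_{Q\in\mathcal D(F)}\theta_Q^L\,T_Q^p\,|Q| .$$
\end{theorem}

We shall cut $u$ off at a variable height given by a maximal function. Test functions built from maximal functions go back to Lewis \cite{Le}, and our bound for the gradient of the height follows an idea of Kinnunen \cite{Ki}. We also use an inequality of Cascante, Ortega and Verbitsky \cite[Proposition 2.2]{COV}: for numbers $c_Q\ge0$ indexed by dyadic cubes,
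\begin{equation}\label{cov}
\int\Big(\sum_Qc_Q\one_Q\Big)^{p'}\le C(p)\sum_Qc_Q|Q|\Big(\frac1{|Q|}\sum_{Q'\subset Q}c_{Q'}|Q'|\Big)^{p'-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{tent}]
Let $F\ne\emptyset$. In Steps 1--3, $u$ is an energy solution. Fix $\varepsilon,\kappa>0$ and put $\rho(x)=\varepsilon+\frac1{10}\dist(x,F)$.

\emph{Step 1: the height.} Let $k(x,r)$ be the least $k\ge\kappa$ such that
$$J(x,r,k):=\fint_{B_r(x)}(1+|u|/k)^\sigma\le2 .$$
Since $t^\sigma\le(1+t)^\sigma\le1+t^\sigma$,
\begin{equation}\label{kk}
\max\{\kappa,2^{-1/\sigma}[u]_{x,r}\}\le k(x,r)\le\max\{\kappa,[u]_{x,r}\}.
\end{equation}
The function $J$ is $C^1$, as one sees by changing variables to the unit ball. Where $J=2$, the inequality $t(1+t)^{\sigma-1}\ge(1+t)^\sigma-1$ gives $-\partial_kJ\ge\sigma/k$. By the implicit function theorem, $k(x,r)$ is locally Lipschitz. Where $k>\kappa$, it is $C^1$ and satisfies
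\begin{equation}\label{dk}
|\nabla_xk|+|\partial_rk|\le2\fint_{B_r(x)}\Big(1+\frac{|u|}{k(x,r)}\Big)^{\sigma-1}|\nabla u| .
\end{equation}
Define
$$h(x)=\sup_{t\ge0}k(x,\rho(x)+t),\qquad g=(1+|u|/h)^{\sigma-1}|\nabla u|\in L^p(\R^n).$$
Then $h$ is bounded and Lipschitz, and $h\ge\kappa$. By \eqref{kk} and inclusions of balls, $h(y)$ is comparable to $h(x)$ when $|x-y|\le2\rho(x)$.

If $r\ge\rho(x)$ and $y\in B_r(x)$, then $B_r(x)\subset B_{2r}(y)$ and $2r\ge\rho(y)$. Hence $k(x,r)\le Ch(y)$. So for $r\ge\rho(x)$ the right side of \eqref{dk} is at most $C\fint_{B_r(x)}g$. Taking the supremum over rational $t$, we obtain
\begin{equation}\label{dh}
|\nabla h|\le C\,\M g\quad\text{a.e.}
\end{equation}

\emph{Step 2: we show that $\int g^p\le C\int h\,d|\mu|$.} Cover $\Omega$ by balls $B_i=B_{\rho(x_i)}(x_i)$ such that the balls $2B_i$ have bounded overlap. By \eqref{kk}, Lemma \ref{tail} applies on $B_i$ with $c=0$ and $k_i=2^{1/\sigma}Kh(x_i)$. Let $H=K_1h$, with the constant $K_1$ so large that $H\ge k_i$ on each $B_i$. Since $p(1-\sigma)\ge1+\tau$, \eqref{t1} gives
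\begin{equation}\label{W}
W:=\int_{\{|u|>H\}}g^p\le C\sum_ih(x_i)|\mu|(2B_i)\le C\int h\,d|\mu| .
\end{equation}
Now use \eqref{test} with $\varphi=\Psi(|u|/H)u$ and $\zeta=2H$. We have $\nabla\varphi=\nabla u$ on $\{|u|\le H\}$, and $|\nabla\varphi|\le C(|\nabla u|+|\nabla h|)$ on $\{H<|u|<2H\}$. Elsewhere $\nabla\varphi=0$. Since $g\le|\nabla u|\le Cg$ on $\{|u|<2H\}$,
$$\int_{\{|u|\le H\}}g^p\le C\int h\,d|\mu|+CW+CW^{1/p'}\|\nabla h\|_{L^p}.$$
By \eqref{dh}, $\|\nabla h\|_{L^p}\le C\|g\|_{L^p}$. The assertion follows from \eqref{W} and Young's inequality.

\emph{Step 3: the estimate of $\int h\,d|\mu|$.} We claim that for $r\ge\rho(x)$,
\begin{equation}\label{chain}
k(x,r)\le k(x,2r)+C\theta(x,r)^L\,r\Big(\fint_{B_{2r}(x)}g+\bT(x,2r)\Big).
\end{equation}
Indeed, \eqref{thin} and \eqref{kk} give $[u]_{x,r}\le C_1\theta(x,r)^L(k(x,2r)+r\bT(x,2r))$. If $C_1\theta(x,r)^L\le1$, the claim follows from \eqref{kk}. Otherwise it follows by integrating the bound for $\partial_rk$ from $r$ to $2r$.

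We have $k(x,r)=\kappa$ for large $r$, and $h(x)\le C\sup_{2^j\ge\rho(x)}k(x,2^j)$. We may therefore bound $h(x)$ by summing \eqref{chain} over the radii $r=2^j\ge\rho(x)$. The dyadic cube $Q\ni x$ of side $r$ satisfies $B_{2r}(x)\subset5Q$ and belongs to
$$\mathcal D_\varepsilon=\{Q\in\mathcal D(F):\ell(Q)\ge\varepsilon\}.$$
Integrating with respect to $|\mu|$ gives
$$\int h\,d|\mu|\le C\kappa|\mu|(\Omega)+C\sum_{Q\in\mathcal D_\varepsilon}\theta_Q^LT_Q^{p-1}\int_Q\M g+C\Sigma_\varepsilon,$$
where $\Sigma_\varepsilon=\sum_{Q\in\mathcal D_\varepsilon}\theta_Q^LT_Q^p|Q|$. Apply \eqref{cov} with $c_Q=\theta_Q^LT_Q^{p-1}$ for $Q\in\mathcal D_\varepsilon$, and $c_Q=0$ otherwise. By \eqref{pack}, we get $\int(\sum c_Q\one_Q)^{p'}\le C\Sigma_\varepsilon$. The middle term above is thus at most $C\Sigma_\varepsilon^{1/p'}\|g\|_{L^p}$. Together with Step 2, this yields
\begin{equation}\label{fin}
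\int g^p\le C\kappa|\mu|(\Omega)+C\Sigma_\varepsilon .
\end{equation}

\emph{Step 4: passage to the limit.} Let $u$ be a general solution, and apply \eqref{fin} to the $u_j$ of Definition \ref{sol}. Only finitely many terms of $\Sigma_\varepsilon$ are nonzero at each scale. The terms of large side $\ell$ contribute at most $C|\Omega||\mu_j|(\Omega)^{p'}\ell^{-(n-1)p'}$. Hence $\limsup_j\Sigma_\varepsilon(\mu_j)\le\Sigma_\varepsilon(\mu)$. On $F$ we have $\rho=\varepsilon$, so \eqref{kk} and Fatou's lemma give
$$\int_F\Big(1+\frac{2^{1/\sigma}|u(x)|}{\max\{\kappa,[u]_{x,\varepsilon}\}}\Big)^{-p}|\nabla u|^p\,dx\le C\kappa|\mu|(\Omega)+C\sum_{Q\in\mathcal D(F)}\theta_Q^LT_Q^p|Q| .$$
For a.e.\ $x$, $\liminf_{\varepsilon\to0}[u]_{x,\varepsilon}\ge|u(x)|$. Let $\varepsilon\to0$, and then $\kappa\to0$.
\end{proof}

The dyadic sum is controlled by a version of the Muckenhoupt--Wheeden inequality \cite{MW}. The factor $\theta_Q^L$ allows us to integrate over $\Omega$ only.

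\begin{lemma}\label{mw}
Let $\omega\in\bA_t$ with $t>1$, and let $L\ge t+1$. Let $\phi\ge0$ be measurable on $\Omega$. Let $\mathcal Q$ be a family of dyadic cubes such that $T_Q\le\phi$ on $\Omega\cap5Q$ for each $Q\in\mathcal Q$. Then
$$\sum_{Q\in\mathcal Q}\theta_Q^LT_Q^p\,\omega(Q)\le C\int_\Omega\phi^p\omega .$$
\end{lemma}

\begin{proof}
For $i\in\mathbb Z$ and $l\ge0$, let $\mathcal Q_{i,l}$ consist of the $Q\in\mathcal Q$ with $2^i<T_Q\le2^{i+1}$ and $2^{-l-1}<\theta_Q\le2^{-l}$. These cubes have bounded size, so each lies in a maximal one. If $P$ is maximal, then by \eqref{pack} the members of $\mathcal Q_{i,l}$ inside $P$ of side $2^{-j}\ell(P)$ have total measure at most $C2^{-j}|P|$. Their total weight is then at most $C2^{-bj}\omega(P)$.

Let $E_i=\{x\in\Omega:\phi>2^i\}$. Since $\Omega\cap5P\subset E_i$, we have $\M\one_{E_i}\ge2^{-l}/C$ on $P$. The weighted weak type inequality for $\M$ gives
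$$\sum_{Q\in\mathcal Q_{i,l}}\omega(Q)\le C\sum_P\omega(P)\le C2^{lt}\omega(E_i).$$
Multiply by $2^{-lL}2^{(i+1)p}$ and sum over $i$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $\mu=0$, Theorem \ref{tent} gives $\nabla u=0$, so let $\mu\ne0$. By monotone convergence we may take $\lambda<\infty$. Put $f_\lambda=\min\{f,\lambda\}$ and $G=\{x\in\Omega:f\le\lambda\}$. On $\Omega\setminus G$ we have $\min\{|\nabla u|,\lambda\}\le f_\lambda$. So for \eqref{mod} it suffices to prove
\begin{equation}\label{G}
\int_G|\nabla u|^qw\le C\int_\Omega f_\lambda^qw .
\end{equation}

\emph{The case $q=p$.} Here $w\in\RH_\infty$. Choose $t>1$ with $w\in\bA_t$, and $L=\max\{p',t+1\}$. Apply Theorem \ref{tent} to the set $F_\alpha$ of Lebesgue points of $w$ in $G\cap\{w>\alpha\}$. If $Q\in\mathcal D(F_\alpha)$, then $Q\in\mathcal D(G)$ and $\alpha\le\operatorname{ess\,sup}_{25Q}w\le Cw(Q)/|Q|$. Integrating in $\alpha$ gives
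$$\int_G|\nabla u|^pw\le C\sum_{Q\in\mathcal D(G)}\theta_Q^LT_Q^p\,w(Q).$$
For $Q\in\mathcal D(G)$ we have $T_Q\le C\lambda$, and also $T_Q\le Cf$ on $5Q$. Lemma \ref{mw} with $\phi=Cf_\lambda$ gives \eqref{G}.

\emph{The case $q<p$.} We extrapolate, in the manner of Rubio de Francia and of \cite{AM}. The weight $w_1=w^{p/(p-q)}$ belongs to $\bA_t$ for some $t>1$. Put
$$\Phi=\Big(\M\big[(\one_\Omega f_\lambda w^{-1/(p-q)})^{q/t}\big]\Big)^{t/q},\qquad\omega=\Phi^{q-p}.$$
By the weighted maximal theorem, $\int\Phi^qw_1\le C\int_\Omega f_\lambda^qw$. By the Coifman--Rochberg theorem, $\omega$ is a negative power of an $\bA_1$ weight. Jensen's inequality then shows that $\omega\in\RH_\infty$, with a constant depending only on $n,p,q,t$. Moreover $\omega\le f_\lambda^{q-p}w$ a.e.\ in $\Omega$. H\"older's inequality and the previous case give
$$\int_G|\nabla u|^qw\le\Big(\int_G|\nabla u|^p\omega\Big)^{q/p}\Big(\int\Phi^qw_1\Big)^{1-q/p}\le C\int_\Omega f_\lambda^qw .$$

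\emph{Lorentz norms.} Let $q<p$. Choose $q_1\in(q,p)$ so close to $q$ that $w\in\RH_{(p/q_1)'}$. Put
$$d_i=2^{iq}w(\Omega\cap\{|\nabla u|>2^i\}),\qquad e_i=2^{iq}w(\Omega\cap\{f>2^i\}).$$
Inequality \eqref{mod}, with exponent $q_1$ and $\lambda=2^i$, gives $d_i\le C\sum_{j\le i}2^{-(i-j)(q_1-q)}e_j$. This convolution is bounded on $\ell^{s/q}(\mathbb Z)$ for every $0<s\le\infty$, which proves \eqref{main}.
\end{proof}

\section{Global estimates on thick and Reifenberg flat domains}

\begin{proof}[Proof of Theorem \ref{C}(i)]
By Gehring's lemma \cite[Chapter 6]{Gi}, (R$_{p_2}$) holds for some $p_2>p_1$. Choose $L\ge p'$ with $qL>1$ and $w\in\bA_{qL}$. Write $\|\cdot\|$ for the quasinorm of $L^{q,s}_w(\R^n)$.

First let $u$ be an energy solution. Fix $\varepsilon>0$, put $\mathcal R=\{2^j\varepsilon:j\ge0\}$, and define
$$u^\#(x)=\sup_{r\in\mathcal R}\bS(x,r),\quad f^\#(x)=\sup_{r\in\mathcal R}\theta(x,r)^L\bT(x,2r),\quad f^\varepsilon(x)=\sup_{r\ge\varepsilon}\bT(x,r).$$
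For $r\in\mathcal R$ we have $\bT(x,2r)\le Cf^\varepsilon$ on $B_r(x)$. Hence $f^\#\le C\big(\M[\one_\Omega(f^\varepsilon)^{1/L}]\big)^L$, and so
\begin{equation}\label{fs}
\|f^\#\|\le C\|f^\varepsilon\|_{L^{q,s}_w(\Omega)} .
\end{equation}
Also $u^\#\le C(u,\varepsilon,\Omega)(\M\one_\Omega)^L$, so that $\|u^\#\|<\infty$.

By \eqref{thin}, there are $\theta_0\in(0,1)$ and $C_1$ such that
\begin{equation}\label{half}
\bS(x,r)\le\tfrac12\bS(x,2r)+C_1f^\#(x)\qquad\text{if }r\in\mathcal R\text{ and }\theta(x,r)\le\theta_0 .
\end{equation}
This applies to all $r\ge C\operatorname{diam}(\Omega)$ in $\mathcal R$, and $\bS(x,r)\to0$ as $r\to\infty$. Iterating, and using \eqref{dbl}, we find
\begin{equation}\label{top}
\bS(x,r)\le C_2f^\#(x)\qquad\text{if }r\in\mathcal R\text{ and }r\ge R_0/128,
\end{equation}
where $C_2$ depends on $\operatorname{diam}(\Omega)/R_0$.

We now prove a good-$\lambda$ inequality, following the scheme of \cite{CP}. For large $\Lambda_0$ and small $\delta_1$, let
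$$E=\{u^\#>\Lambda_0\lambda,\ f^\#\le\delta_1\lambda\}.$$
For $x\in E$, let $r_x$ be the largest $r\in\mathcal R$ with $\bS(x,r)>\lambda$. If $\delta_1\max\{C_2,2C_1\}\le1$, then \eqref{top} gives $r_x<R_0/128$ and \eqref{half} gives $\theta(x,r_x)>\theta_0$. Hence
$$\bS(x,128r_x)\le\lambda,\qquad\bT(x,128r_x)\le C\delta_1\lambda .$$
Choose disjoint balls $B_i=B_{r_i}(x_i)$, with $x_i\in E$ and $r_i=r_{x_i}$, such that the $5B_i$ cover $E$. By \eqref{dbl}, $u^\#>\lambda/C$ on $B_i$.

If $y\in5B_i$, $r\in\mathcal R$ and $r\ge r_i$, then $\bS(y,r)\le C\bS(x_i,8r)\le C\lambda$. Thus at points of $E\cap5B_i$ the value $\Lambda_0\lambda$ is exceeded at a radius below $r_i$. Lemma \ref{comp} with $R=8r_i$ gives
$$|E\cap5B_i|\le C(\Lambda_0^{-p_2}+\delta_1^b)|B_i| .$$
As $w\in\RH_{(p_1/q)'}$, H\"older's inequality, the doubling property of $w$ and summation over $i$ yield
$$w(E)\le C(\Lambda_0^{-p_2}+\delta_1^b)^{q/p_1}\,w(\{u^\#>\lambda/C\}).$$
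Therefore
$$\|u^\#\|\le C\Lambda_0(\Lambda_0^{-p_2}+\delta_1^b)^{1/p_1}\|u^\#\|+C\Lambda_0\delta_1^{-1}\|f^\#\| .$$
Since $p_2>p_1$, we can absorb the first term by choosing $\Lambda_0$ large and then $\delta_1$ small. With \eqref{grad} and \eqref{fs}, we obtain
\begin{equation}\label{eps}
\Big\|\Big(\fint_{B_{\varepsilon/2}(\cdot)}|\nabla u|^{p-1}\Big)^{\frac1{p-1}}\Big\|_{L^{q,s}_w(\Omega)}\le C\|f^\varepsilon\|_{L^{q,s}_w(\Omega)} .
\end{equation}

For a general solution, apply \eqref{eps} to $u_j$. Cover $\Omega$ by finitely many closed cubes of side $\varepsilon$ from a grid. The condition on $|\mu_j|$ for these cubes gives $f_j^\varepsilon\le Cf+o(1)$ uniformly as $j\to\infty$. Let $j\to\infty$ and then $\varepsilon\to0$. Fatou's lemma and Lebesgue's differentiation theorem give \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The hypothesis is invariant under translations and dilations. We first show, without using (T), that after any such change of variables
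\begin{equation}\label{weak}
\|\nabla z\|_{L^{p_1}(B_1)}\le C\|z\|_{W^{1,p}(B_4)}\qquad\text{for all }z\in\mathcal H(B_4).
\end{equation}
The idea is to extend $z$ to a solution whose datum lives on a sphere, and to choose a weight that vanishes there.

Let $\|z\|_{W^{1,p}(B_4)}=1$, and take $\eta\in C_c^\infty(B_4)$ with $\eta=1$ on $B_3$. Put $D=\Omega\setminus\overline{B_2}$. Let $u=\eta z+y$, with $y\in W^{1,p}_0(D)$, solve $\dv A(x,\nabla u)=0$ in $D$. Then $u\in W^{1,p}_0(\Omega)$, $u=z$ in $B_2$, and $\|\nabla u\|_{L^p}\le C$. The distribution $\mu=-\dv A(x,\nabla u)$ in $\Omega$ is supported on $\partial B_2$. We show by a Kato type argument that it is a finite measure.

In $B_3$ put $X=A(x,\nabla u)-A(x,\nabla z)$. Then $\langle X,\nabla y\rangle\ge0$, and $X=0$ a.e.\ on $\{y=0\}$. Moreover $\int\langle X,\nabla\psi\rangle=0$ for all $\psi\in W_0^{1,p}(D)$ with compact support in $B_3$. Let $y_t=\max\{-1,\min\{y/t,1\}\}$ for $t>0$. Taking $\psi=\zeta y_t$, with $\zeta$ a cut-off between $B_{5/2}$ and $B_3$, gives
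$$\frac1t\int_{B_{5/2}\cap\{|y|<t\}}\langle X,\nabla y\rangle\le\int|X||\nabla\zeta|\le C .$$
For $\varphi\in C_c^\infty(\Omega\cap B_{5/2})$, the choice $\psi=\varphi|y_t|$ then gives
$$\Big|\int|y_t|\langle X,\nabla\varphi\rangle\Big|\le C\|\varphi\|_\infty .$$
As $t\to0$, the integral tends to $\int\langle X,\nabla\varphi\rangle=\langle\mu,\varphi\rangle$. So $\mu$ is a measure with $|\mu|(\Omega)\le C$, and $\M_1(\mu)\le C\dist(\cdot,\partial B_2)^{1-n}$.

Let $\alpha=(n-1)p_1/(p-1)$. Since $p\le n$ and $p_1>p$, we have $\alpha>n$. The weight $w=\min\{1,\dist(\cdot,\partial B_2)\}^\alpha$ belongs to $\RH_\infty$ and equals $1$ on $B_1$. It satisfies $f^{p_1}w\le C(1+|x|)^{-\alpha}$. Now \eqref{main} gives \eqref{weak}.

Finally, let $z\in\mathcal H(B_{16})$, where $B_{16}$ is the rescaling of a ball of radius at most $R_0$. If $B_4\subset\Omega$, subtract from $z$ its mean over $B_4$. Otherwise use (T) on $B_8(x')$ with $x'\in B_4\setminus\Omega$. In both cases \eqref{weak} gives $\|\nabla z\|_{L^{p_1}(B_1)}\le C\|\nabla z\|_{L^p(B_{16})}$. A covering argument yields (R$_{p_1}$).
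\end{proof}

\begin{proposition}\label{auto}
Assume \eqref{c1}--\eqref{c3} and $p_1>\max\{n,p\}$. Suppose that $B\setminus\Omega$ has positive $p$-capacity for every ball $B$ centred outside $\Omega$. Then {\rm(T)} follows from {\rm(R$_{p_1}$)}. It also follows from the hypotheses listed in part {\rm(ii)} of Theorem \ref{C}.
\end{proposition}

\begin{proof}
In either case \eqref{weak} holds. Rescale the ball in (T) to $B_4$, so that $0\notin\Omega$. Let $\psi\in W^{1,p}_0(\Omega)$ satisfy $\fint_{B_4}|\psi|^p=1$ and $\|\nabla\psi\|_{L^p(B_4)}=\kappa\le1$. Its mean $\bar\psi$ over $B_4$ satisfies $|\bar\psi|\ge1-C\kappa$.

Let $z\in\psi+W_0^{1,p}(\Omega\cap B_4)$ solve the homogeneous equation. Then $\|z-\bar\psi\|_{W^{1,p}(B_4)}\le C\kappa$. By \eqref{weak} and Morrey's embedding, $z$ is H\"older continuous in $B_1$ with bounded norm. Interpolation gives $\sup_{B_1}|z-\bar\psi|\le C\kappa^b$. But $z$ vanishes quasi-everywhere on $B_1\setminus\Omega$, hence at some point of $B_1$. Thus $\kappa\ge1/C$, which is (T).
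\end{proof}

To prove Corollary \ref{D}, we use two known results.

The first is the Lipschitz estimate for $\overline A=\overline A_B$. Let $\dv\overline A(\nabla V)=0$ in $B_1\cap\{x_n>t\}$, with $|t|\le\frac1{10}$ and $V=0$ on the flat part of the boundary, or else in all of $B_1$. Then $\|\nabla V\|_{L^\infty(B_{1/2})}\le C\|\nabla V\|_{L^p(B_1)}$. For case (a) see \cite{To,Li}. Case (b) follows from \cite{Uh,AF} by odd reflection.

The second is the real variable lemma of \cite{CP}, in the form of \cite[Theorem 4.2.3]{Sh2}; the dilation factor can be changed by a covering argument. Given $t>1$ and $C_1\ge1$, there is $\eta_0>0$ with the following property. Let $0\le F\in L^1(B_0)$. Suppose that on each ball $B$ with $26B\subset B_0$ one has $F\le F_1+F_2$, where $F_1,F_2\ge0$ and
$$\sup_BF_1\le C_1\fint_{26B}F,\qquad\fint_BF_2\le\eta_0\fint_{26B}F .$$
Then $(\fint_{B_0/2}F^t)^{1/t}\le C\fint_{B_0}F$.

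\medskip
\begin{proof}[Proof of Corollary \ref{D}]
Conditions \eqref{c1}--\eqref{c3} hold after enlarging $\Lambda$. Choose $p_1>\max\{p,q\}$ so large that $w\in\RH_{(p_1/q)'}$. If $\delta\le\frac1{100}$, then $|B_r(x)\setminus\Omega|\ge r^n/C$ for $x\notin\Omega$ and $r\le R_0$. This gives (T). By the inequalities of Caccioppoli and Sobolev--Poincar\'e and by Gehring's lemma, it also gives (R$_{p_0}$) for some $p_0>p$ independent of $\delta$.

By Theorem \ref{C}, it remains to verify (R$_{p_1}$) for small $\delta$. We use the real variable lemma with $F=|\nabla z|^p$ and the freezing argument of \cite{Ph2}. Let $z\in\mathcal H(26B)$, where $26B$ has radius at most $R_0$ and $\fint_{26B}|\nabla z|^p=1$. It suffices to find $V$ with
\begin{equation}\label{app}
\|\nabla V\|_{L^\infty(B)}\le C,\qquad\fint_B|\nabla(z-V)|^p\le C\delta^b .
\end{equation}

Suppose that $2B$ meets $\partial\Omega$. After scaling, we may assume that $0\in\partial\Omega$, that $B$ has radius $\frac16$, that $B\subset B_{1/2}$ and $B_4\subset26B$, and that
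$$B_2\cap\{x_n>2\delta\}\subset B_2\cap\Omega\subset\{x_n>-2\delta\}.$$
Let $\tilde z=\eta(x_n)z$, where $\eta$ rises linearly from $0$ at $2\delta$ to $1$ at $4\delta$. Poincar\'e's inequality on vertical lines and (R$_{p_0}$) give
$$\int_{B_1}|\nabla(z-\tilde z)|^p\le C\int_{B_2\cap\{|x_n|<4\delta\}}|\nabla z|^p\le C\delta^b .$$
Put $D=B_1\cap\{x_n>2\delta\}$ and $\overline A=\overline A_{B_1}$. Let $V\in\tilde z+W_0^{1,p}(D)$ solve $\dv\overline A(\nabla V)=0$ in $D$, with $V=0$ in $B_1\setminus D$. Then $\|\nabla V\|_{L^p(B_1)}\le C$, so the first bound in \eqref{app} holds. Testing both equations with $V-\tilde z$, we get
\begin{align*}
\int_D\langle\overline A(\nabla V)-\overline A(\nabla z),\nabla(V-z)\rangle
&\le C\|\nabla(z-\tilde z)\|_{L^p(D)}+C\big\|\Theta_{B_1}|\nabla z|^{p-1}\big\|_{L^{p'}(D)}\\
&\le C\delta^b .
\end{align*}
In the last step we used $\Theta_{B_1}\le2\Lambda$, $\fint_{B_1}\Theta_{B_1}\le\delta$ and (R$_{p_0}$). By \eqref{c3}, $\int_D|\nabla(z-V)|^p\le C\delta^b$. On $B_1\setminus D$ we have $V=\tilde z=0$, so \eqref{app} follows.

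If $2B\subset\Omega$, argue in the same way with $D=2B$ and $\tilde z=z$. If $2B\cap\Omega=\emptyset$, take $V=0$.
\end{proof}

\section{Optimality of the exponents}

The examples are perforated domains at the critical scaling of Cioranescu and Murat \cite{CM}.

\medskip
\begin{proof}[Proof of Theorem \ref{B}]
For small $d>0$, let $\varepsilon=d^{n/(n-p)}\le d/4$ and
$$\phi_d(t)=\kappa\int_\varepsilon^t\big[(d^n-\varrho^n)\varrho^{1-n}\big]^{\frac1{p-1}}d\varrho,\qquad\varepsilon\le t\le d,$$
with $\kappa$ chosen so that $\phi_d(d)=1$. Then $\kappa\approx1$, $\phi_d'(d)=0$, and $\phi_d'\approx1/\varepsilon$ on $[\varepsilon,2\varepsilon]$. The radial function $\phi_d(|x|)$ has $-\Delta_p\phi_d=n\kappa^{p-1}$, and its energy is at most $Cd^n$. Similarly, let $u_0$ be the radial $C^1$ function equal to $1$ on $B_1$ and to $0$ on $\partial B_2$, with $-\Delta_pu_0$ constant in $B_2\setminus B_1$.

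Take disjoint cells $B_{d_i}(x_i)\subset B_1$ and put $\Omega=B_2\setminus\bigcup_i\overline{B_{\varepsilon_i}(x_i)}$. Let $u=\phi_{d_i}(|x-x_i|)$ in the $i$th cell and $u=u_0$ elsewhere. Then $u$ is an energy solution with $0\le\mu\le C$, so $f\le C$. If cells with a common value of $\varepsilon$ fill a volume $V$, then
\begin{equation}\label{ex}
|\{|\nabla u|>c/\varepsilon\}|\ge cV\varepsilon^p ,
\end{equation}
with $c=c(n,p)>0$.

\emph{The case $q>p$.} One family of cells with $V\approx1$ gives $\|\nabla u\|_{L^{q,s}}\ge c\varepsilon^{p/q-1}\to\infty$.

For the last assertion of the theorem, place families of volumes $V_j\to0$ in disjoint balls shrinking to the origin, with $\varepsilon_j\le V_j^{\,j}$. Remove the origin as well. Since $u$ is bounded, has finite energy, and a point has zero capacity, $u\in W^{1,p}_0(\Omega)$. By \eqref{ex}, $\nabla u\notin L^q$ for every $q>p$.

\emph{The case $q=p$, $s<p$.} Use $J$ families, each of volume about $1/J$, with $\varepsilon_{j+1}\le\varepsilon_j/2$. Then $\|\nabla u\|_{L^{p,s}}^s\ge cJ^{1-s/p}\to\infty$.

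\emph{The case $q=p$, $s>p$.} For $1\le j\le J$, put $R_j=2^{-j}/10$, $t_j=2^{jn/p}$ and $y_j=2^{-j}e_1$. In $B_{2R_j}(y_j)$ place the function $t_jR_j\,u^{(j)}((x-y_j)/R_j)$. Here $u^{(j)}$ is the example with $V\approx1$ and $\varepsilon=t_j/\lambda$, and $\lambda$ is large. Let $\Omega$ be the union of these disjoint perforated balls, and $u$ the resulting function.

Then $\mu\le C|x|^{-1-n/p'}$, so $f\le C|x|^{-n/p}$. Since $\Omega\subset\{2^{-J-1}\le|x|\le1\}$, we get $\|f\|_{L^{p,s}(\Omega)}\le CJ^{1/s}$. On the other hand, \eqref{ex} gives $|\{|\nabla u|>c\lambda\}|\ge cJ\lambda^{-p}$. Hence $\|\nabla u\|_{L^{p,s}}\ge cJ^{1/p}$. This completes the proof of (a).

\emph{Proof of (b).} Choose $\alpha$ with $n(1-q/p)<\alpha<n/t$. Use equal cells centred at the points of $2d\,\mathbb Z^n\cap B_{1/2}$, and let $w=\dist(\cdot,2d\,\mathbb Z^n)^{-\alpha}$. Then $w^t\in\bA_1$, and hence $w\in\RH_t$, with constants independent of $d$. We have
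$$w(\{|\nabla u|>c/\varepsilon\})\ge c\varepsilon^{p-\alpha},\qquad w(B_2)\le Cd^{-\alpha}=C\varepsilon^{-\alpha+\alpha p/n}.$$
The quotient of the two norms in \eqref{main}, raised to the power $q$, is therefore at least $c\varepsilon^{p-q-\alpha p/n}$. This tends to infinity as $d\to0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AF} E. Acerbi, N. Fusco, Regularity for minimizers of non-quadratic functionals: the case $1<p<2$, J. Math. Anal. Appl. 140 (1989).
\bibitem{AM} P. Auscher, J. M. Martell, Weighted norm inequalities, off-diagonal estimates and elliptic operators I, Adv. Math. 212 (2007).
\bibitem{CP} L. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, Comm. Pure Appl. Math. 51 (1998).
\bibitem{COV} C. Cascante, J. M. Ortega, I. E. Verbitsky, Nonlinear potentials and two weight trace inequalities for general dyadic and radial kernels, Indiana Univ. Math. J. 53 (2004).
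\bibitem{CM} D. Cioranescu, F. Murat, Un terme \'etrange venu d'ailleurs, Coll\`ege de France Seminar II, Pitman, 1982.
\bibitem{CN} D. Cruz-Uribe, C. J. Neugebauer, The structure of the reverse H\"older classes, Trans. Amer. Math. Soc. 347 (1995).
\bibitem{DMOP} G. Dal Maso, F. Murat, L. Orsina, A. Prignet, Renormalized solutions of elliptic equations with general measure data, Ann. Scuola Norm. Sup. Pisa 28 (1999).
\bibitem{DTT} T. D. Do, L. X. Truong, N. N. Trong, Weighted Orlicz gradient estimates for the class of singular $p$-Laplace system, arXiv:2003.14147.
\bibitem{DHM} G. Dolzmann, N. Hungerb\"uhler, S. M\"uller, Non-linear elliptic systems with measure-valued right hand side, Math. Z. 226 (1997).
\bibitem{Gi} E. Giusti, Direct Methods in the Calculus of Variations, World Scientific, 2003.
\bibitem{Gr} L. Grafakos, Classical Fourier Analysis, 3rd ed., Springer, 2014.
\bibitem{KiM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994).
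\bibitem{Ki} J. Kinnunen, The Hardy--Littlewood maximal function of a Sobolev function, Israel J. Math. 100 (1997).
\bibitem{KuM} T. Kuusi, G. Mingione, Vectorial nonlinear potential theory, J. Eur. Math. Soc. 20 (2018).
\bibitem{LL} C. N. Le, X. T. Le, Global Lorentz gradient estimates for quasilinear equations with measure data for the strongly singular case, arXiv:2003.11237.
\bibitem{Le} J. L. Lewis, On very weak solutions of certain elliptic systems, Comm. Partial Differential Equations 18 (1993).
\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988).
\bibitem{Mi} G. Mingione, Gradient estimates below the duality exponent, Math. Ann. 346 (2010).
\bibitem{MW} B. Muckenhoupt, R. Wheeden, Weighted norm inequalities for fractional integrals, Trans. Amer. Math. Soc. 192 (1974).
\bibitem{Ng} Q.-H. Nguyen, Gradient estimates for singular quasilinear elliptic equations with measure data, arXiv:1705.07440.
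\bibitem{NP1} Q.-H. Nguyen, N. C. Phuc, Good-$\lambda$ and Muckenhoupt--Wheeden type bounds in quasilinear measure datum problems, with applications, Math. Ann. 374 (2019).
\bibitem{NP2} Q.-H. Nguyen, N. C. Phuc, Existence and regularity estimates for quasilinear equations with measure data: the case $1<p\le\frac{3n-2}{2n-1}$, Anal. PDE 15 (2022).
\bibitem{NP3} Q.-H. Nguyen, N. C. Phuc, A comparison estimate for singular $p$-Laplace equations and its consequences, Arch. Ration. Mech. Anal. 247 (2023).
\bibitem{Ph0} N. C. Phuc, Global integral gradient bounds for quasilinear equations below or near the natural exponent, Ark. Mat. 52 (2014).
\bibitem{Ph2} N. C. Phuc, Nonlinear Muckenhoupt--Wheeden type bounds on Reifenberg flat domains, with applications to quasilinear Riccati type equations, Adv. Math. 250 (2014).
\bibitem{Sh1} Z. Shen, Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators, Ann. Inst. Fourier 55 (2005).
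\bibitem{Sh2} Z. Shen, Periodic Homogenization of Elliptic Systems, Birkh\"auser, 2018.
\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).
\bibitem{Tr} M.-P. Tran, Good-$\lambda$ type bounds of quasilinear elliptic equations for the singular case, Nonlinear Anal. 178 (2019).
\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems, Acta Math. 138 (1977).
\end{thebibliography}
\end{document}
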